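\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\Sym}{\mathcal{G}}
\newcommand{\Elim}{\mathcal{E}}
\newcommand{\LL}{L^2_{\leq L}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Span}{span}

\title[The sharp Strichartz estimate in high dimensions]{The sharp Strichartz estimate in high dimensions for initial data of bounded angular degree}
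\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hundertmark and Zharnitsky conjectured that Gaussians maximize the $L^{2+4/d}_{t,x}$-Strichartz estimate for the Schr\"odinger equation on $\R^d$. The conjecture is open for $d \geq 3$. For every $L$, we prove it in all sufficiently large dimensions for all initial data whose spherical harmonic expansion stops at degree $L$. The radial profiles are arbitrary $L^2$ functions, and the data need not be symmetric or close to a Gaussian. We also obtain a remainder term, of the optimal order $1/d$, which measures the distance to the Gaussians.
\end{abstract}
\maketitle

\section{Introduction} \label{section:introduction}
Let $p = 2 + 4/d$. Strichartz \cite{Str1977} proved that $f \mapsto e^{it\Delta} f$ is bounded from $L^2(\R^d)$ to $L^p(\R^d_x \times \R_t)$, and Shao \cite{Sha2009} proved that its norm is attained. Let
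\[
G \coloneqq \{\, C \exp(A \abs{x}^2 + b \cdot x) : A, C \in \C, \ b \in \C^d, \ \Real A < 0 \,\}
\]
be the set of Gaussians. Every $f \in G$ gives equality in
\begin{equation} \label{eq:sharp}
\norm{e^{it\Delta} f}_{L^p(\R^d_x \times \R_t)}^p \leq C_d \norm{f}_{L^2(\R^d)}^p, \qquad C_d \coloneqq \frac12 \Bigl( 1 + \frac2d \Bigr)^{-d/2} .
\end{equation}
\begin{conjecture}[{\cite[Conjecture 1.7]{HZ2006}}] \label{conj}
The inequality \eqref{eq:sharp} holds for every $d \geq 1$ and $f \in L^2(\R^d)$, with equality only for $f \in G$.
\end{conjecture}
Foschi \cite{Fos2007} and Hundertmark and Zharnitsky \cite{HZ2006} proved this for $d = 1, 2$. The analogous statement for the $L^8_t L^4_x$ norm on $\R$ is also known \cite{Car2009, BBCH2009}. For radial or even data, these three inequalities were sharpened by Gon\c{c}alves \cite{Gon2019}, Gon\c{c}alves and Zagier \cite{GZ2022}, and Suzuki \cite{Suz2026}. In all three cases a power of the norm is a quadratic form in a tensor power of $f$. This structure is lost for $d \geq 3$, where $p$ is not an even integer. In those dimensions there is the following local result, in which $\dist$ denotes the $L^2$ distance.
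\begin{theorem}[{Gon\c{c}alves and Negro \cite{GN2022}}] \label{thm:local}
For each $d \geq 1$, there exist $\varepsilon_d, c_d > 0$ such that
\[
\norm{e^{it\Delta} f}_{L^p(\R^d_x \times \R_t)}^p \leq C_d \bigl( 1 - c_d \dist(f, G)^2 \bigr)
\]
whenever $\norm{f}_{L^2(\R^d)} = 1$ and $\dist(f, G) < \varepsilon_d$.
\end{theorem}
Gon\c{c}alves, Negro, and Oliveira e Silva \cite{GNO2026} extended this local analysis to mixed norms. They found that Gaussians fail to be local maximizers for some exponents when $d \leq 4$.

We prove a global result. Let $\Harm_l$ be the space of spherical harmonics of degree $l \in \N = \{0, 1, 2, \ldots\}$ on $\Sph$, and put
\[
L^2_l(\R^d) \coloneqq L^2((0, \infty), r^{d-1} \, dr) \otimes \Harm_l, \qquad \LL(\R^d) \coloneqq \bigoplus_{l \leq L} L^2_l(\R^d) .
\]
An element of $\LL(\R^d)$ is specified by about $d^L / L!$ arbitrary square integrable radial profiles, and the union of these spaces over $L$ is dense in $L^2(\R^d)$.
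\begin{theorem} \label{thm:main}
For every $L \in \N$, there exist $d_0(L) \in \N$ and $c(L) > 0$ such that
\begin{equation} \label{eq:main}
\norm{e^{it\Delta} f}_{L^p(\R^d_x \times \R_t)}^p \leq C_d \Bigl( 1 - \frac{c(L)}{d} \dist(f, G)^2 \Bigr)
\end{equation}
holds for every $d \geq d_0(L)$ and every $f \in \LL(\R^d)$ with $\norm{f}_{L^2(\R^d)} = 1$.
\end{theorem}
The order $1/d$ cannot be improved, even for $L = 0$, by the formula for the second variation in \cite[Theorem 1.5]{GNO2026}. Taking $L_d$ to be the largest $L \leq d$ with $d_0(L) \leq d$ gives the following.
\begin{corollary} \label{cor:conj}
There is a sequence $L_d \to \infty$ such that, for all large $d$, the inequality \eqref{eq:sharp} holds on $L^2_{\leq L_d}(\R^d)$ and on its images under translations and modulations. Equality holds only for Gaussians.
\end{corollary}
The remainder term also controls extremizing sequences, uniformly in the dimension.
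\begin{corollary} \label{cor:sequence}
Let $d_k \geq d_0(L)$, and let $f_k \in \LL(\R^{d_k})$ be unit vectors whose ratio of the two sides of \eqref{eq:sharp} is $1 - o(1/d_k)$ as $k \to \infty$. Then $\dist(f_k, G) \to 0$.
\end{corollary}
We do not settle Conjecture \ref{conj} for arbitrary data in any new dimension. Moreover, our proof uses compactness and gives no numerical value of $d_0(L)$.

The proof expands \eqref{eq:sharp} in powers of $1/d$. The leading term is the exact form of Kato's smoothing estimate (cf.\ \cite{Sim1992}), and the next term is an entropy. A harmonic of degree $l$ lowers the first by $l$ units, while the logarithmic Sobolev inequality allows it to raise the second by $2l$ units. To recover the factor $2$, we use the fact that the radial variable oscillates twice as fast as the angular ones. After a quarter period, the radial variable is reflected and the angular part is Fourier transformed, so that the entropic uncertainty principle applies. A weighted $L^4$ identity supplies compactness uniformly in $d$.

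The passage to an entropy in high dimensions is familiar from the Sobolev inequality \cite{Bec1992, DEFFL2025}. The combination of compactness with a local expansion follows Bianchi and Egnell \cite{BE1991}. Laguerre expansions were applied to this problem in \cite{Gon2019, Gon2019b, GN2022}.

\subsection*{Organization of the paper}
Section \ref{section:preliminaries} contains facts on Laguerre functions and two strict forms of the entropic uncertainty principle. In Section \ref{section:equivalent}, we rewrite Theorem \ref{thm:main} and prove the weighted $L^4$ estimate. We show in Section \ref{section:compactness} that near-extremizers approach the Gaussians as $d \to \infty$, and we finish the proof in Section \ref{section:proof}.

\section{Preliminaries} \label{section:preliminaries}
We write $\kappa \coloneqq d/2$, so that $p = 2 + 2/\kappa$, and we assume $\kappa \geq 2$ whenever $\kappa$ appears. The measures $ds$ on $\T = \R / 2\pi\mathbb{Z}$ and $dS$ on $\Sph$ have total mass one. The letter $C$ denotes an absolute constant, and $C_L$ a constant depending only on $L$. We put $H_0 \coloneqq \frac12 \log(2 \pi e)$.

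\subsection{Polynomials and spherical harmonics}
Let $\gamma$ be the standard Gaussian density on $\R^d$. For a polynomial $P$ of degree $m$, we write $P = \sum_{l \leq m} P_l$ for its decomposition into Hermite components in $L^2(\gamma)$. Hypercontractivity \cite{Nel1973} and H\"older's inequality give
\begin{equation} \label{eq:hyper}
\norm{P}_{L^4(\gamma)} \leq 3^{m/2} \norm{P}_{L^2(\gamma)}, \qquad \norm{P}_{L^2(\gamma)} \leq 3^m \norm{P}_{L^1(\gamma)} .
\end{equation}
Applying the first inequality to $\abs{x}^l Y(x / \abs{x})$, we obtain (see also \cite{Duo1987})
\begin{equation} \label{eq:hyper sphere}
\norm{Y}_{L^4(\Sph)} \leq 3^{l/2} \norm{Y}_{L^2(\Sph)}, \qquad Y \in \Harm_l .
\end{equation}
For a homogeneous polynomial $T = \sum c_\alpha x^\alpha$, let $[T]^2 \coloneqq \sum \alpha! \abs{c_\alpha}^2$. If $T$ is the leading homogeneous part of $P$, then $[T] = \norm{P_m}_{L^2(\gamma)}$. Bombieri's inequality \cite{BBEM1990} states that homogeneous polynomials satisfy
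\begin{equation} \label{eq:Bombieri}
[T T'] \geq [T] [T'] .
\end{equation}

On a probability space, let $\Ent \abs{Y}^2 \coloneqq \int \abs{Y}^2 \log ( \abs{Y}^2 / \norm{Y}_2^2 )$. This is homogeneous of degree two, and
\begin{equation} \label{eq:Ent Lipschitz}
\bigl\lvert \Ent \abs{Y}^2 - \Ent \abs{Y'}^2 \bigr\rvert \leq C \norm{Y - Y'}_2 ( \norm{Y}_4 + \norm{Y'}_4 ) .
\end{equation}
To see this, normalize the last factor to be $1$, and note that the derivative of $r^2 \log r^2$ is $O(1 + r^2)$.

\subsection{Laguerre functions}
We refer to \cite[Chapters IV and V]{Sze1975} for standard formulas. For $a > 1$, the functions
\[
\psi_n^a(y) \coloneqq (-1)^n \Bigl( \frac{n!}{\Gamma(n + a)} \Bigr)^{1/2} y^{a/2} e^{-y/2} L_n^{(a-1)}(y), \qquad n \in \N,
\]
form an orthonormal basis of $L^2((0, \infty), dy / y)$. Let $\mathit{He}_n$ be the monic Hermite polynomials for $\gamma$. For $z \in \R$, we define
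\[
\chi_{n,l}(z) \coloneqq \kappa^{-1/4} \psi_n^{\kappa + l}( \kappa e^{z / \sqrt\kappa} ), \quad
\chi_n(z) \coloneqq \frac{\mathit{He}_n(z) e^{-z^2/4}}{(2\pi)^{1/4} \sqrt{n!}}, \quad
d\nu \coloneqq e^{-z / \sqrt\kappa} \, dz .
\]
\begin{proposition} \label{prop:Laguerre}
The following hold.
\begin{enumerate}[label=\textup{(P\ref{prop:Laguerre}.\roman*)}, leftmargin=*]
\item \label{item:Kato} Suppose that $2n + a = 2n' + a'$. Then $\int_0^\infty \psi_n^a \psi_{n'}^{a'} y^{-2} \, dy$ equals $1/(a-1)$ if $a = a'$, and vanishes otherwise. In particular, $\int \chi_{n,l}^2 \, d\nu = \kappa / (\kappa + l - 1)$.
\item \label{item:Hermite} For fixed $n$ and $l$, we have $\chi_{n,l} \to \chi_n$ locally uniformly as $\kappa \to \infty$, and $e^{-z / (2\sqrt\kappa)} \chi_{n,l} \to \chi_n$ in $L^2(\R)$.
\item \label{item:decay} For fixed $K$ and $l$, we have $\sup_{\abs{z} \leq K} \chi_{n,l}(z)^2 \leq C ( \kappa^{-1/2} + n^{-1/2} )$ whenever $n$ and $\kappa$ are both large enough.
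\end{enumerate}
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:Laguerre}]
If $a = a' + 2j$ with $j \geq 1$, the integrand in \ref{item:Kato} is $y^{a'-1} e^{-y} L_{n'}^{(a'-1)}(y)$ times a polynomial of degree $n + j - 1 = n' - 1$. Hence the integral vanishes. If $a = a'$, orthogonality allows us to replace one factor $L_n^{(a-1)}(y)$ by its value $\Gamma(n+a) / (n! \, \Gamma(a))$ at $0$. Since $L_n^{(a-1)} = \sum_{j \leq n} L_j^{(a-2)}$, the remaining integral is $\Gamma(a-1)$. This proves \ref{item:Kato}.

The locally uniform convergence follows for $n = 0$ from Stirling's formula, and then for all $n$ from the recurrence
\[
(y - a - 2n) \psi_n^a = \sqrt{(n+1)(n+a)} \, \psi_{n+1}^a + \sqrt{n(n+a-1)} \, \psi_{n-1}^a .
\]
The $L^2$ norms converge by \ref{item:Kato}, so that \ref{item:Hermite} follows.

Finally, let $a = \kappa + l$ and $\psi = \psi_n^a$. Then $\psi'' + q \psi = 0$, where
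\[
q(y) = \frac{n}{y} + \frac{2a - (y-a)^2}{4y^2}, \qquad -q'(y) = \frac{n}{y^2} + \frac{a(y - a + 2)}{2y^3} .
\]
The recurrence and \ref{item:Kato} give $\int (y-a)^2 \psi^2 y^{-2} \, dy = 2n + a/(a-1) \leq 2n + 2$. Since $(\psi'^2 + q\psi^2)' = q' \psi^2$, we obtain for $y \geq a/2$
\[
q(y) \psi(y)^2 \leq \int_y^\infty ( n + 2 + \abs{t - a} ) \psi(t)^2 \, \frac{dt}{t^2} \leq \frac{n+2}{a-1} + \Bigl( \frac{2n+2}{a-1} \Bigr)^{1/2} .
\]
If $y = \kappa e^{z/\sqrt\kappa}$ with $\abs{z} \leq K$, and $n, \kappa$ are large, then $q(y) \geq n / (2a)$. Thus $\psi(y)^2 \leq C(1 + \sqrt{a/n})$, which proves \ref{item:decay}.
\end{proof}

\subsection{The entropic uncertainty principle}
We normalize the Fourier transform as $\hat u(\xi) = (4\pi)^{-d/2} \int e^{-i x \cdot \xi / 2} u(x) \, dx$, so that it maps $P_l \sqrt\gamma$ to $(-i)^l P_l \sqrt\gamma$. Let $H(\rho) \coloneqq -\int \rho \log \rho$. The Hirschman--Beckner inequality \cite{Hir1957, Bec1975} states that
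\begin{equation} \label{eq:HB}
\mathcal{D}(u) \coloneqq H(\abs{u}^2) + H(\abs{\hat u}^2) - 2 d H_0 \geq 0
\end{equation}
for every Schwartz function $u$ with $\norm{u}_2 = 1$. Its equality cases were studied in \cite{OP2004}. We need two variants, which we derive by the doubling argument of Lieb \cite{Lie1990} and Carlen \cite{Car1991}.

For a unit vector $u \in L^2(\R^d)$, let $W_u(x, \xi)$ be the Fourier transform in $y$ of
\[
V_u(x, y) \coloneqq u \Bigl( \frac{x+y}{\sqrt2} \Bigr) \, \overline{u \Bigl( \frac{x-y}{\sqrt2} \Bigr)} .
\]
This is a rescaled Wigner function. It is real and continuous, and $w \coloneqq W_u^2$ is a probability density. Let $w_1(x)$ and $w_2(\xi)$ be its marginals, and put
\[
I(u) \coloneqq \norm{w - w_1 \otimes w_2}_{L^1(\R^{2d})} .
\]
By Plancherel's theorem, $\abs{I(u) - I(u')} \leq C \norm{u - u'}_2$.
\begin{proposition} \label{prop:doubling}
We have $\mathcal{D}(u) \geq I(u)^2 / 2$ for every Schwartz function $u$ with $\norm{u}_2 = 1$.
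\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:doubling}]
Apply \eqref{eq:HB} to the normalized slices $V_u(x, \cdot)$ and integrate against $w_1$. Do the same with $W_u(\cdot, \xi)$ and $w_2$. Since $H(\abs{V_u}^2) = 2H(\abs{u}^2)$ and $H(\abs{\hat V_u}^2) = 2H(\abs{\hat u}^2)$, we get
\begin{align*}
2H(\abs{u}^2) + H(w) - 2H(w_1) &\geq 2dH_0, \\
2H(\abs{\hat u}^2) + H(w) - 2H(w_2) &\geq 2dH_0 .
\end{align*}
Adding these gives $\mathcal{D}(u) \geq H(w_1) + H(w_2) - H(w)$, and Pinsker's inequality concludes the proof.
\end{proof}
For $u = \sum c_n \chi_n \in L^2(\R)$, let $u_s \coloneqq \sum e^{-ins} c_n \chi_n$. The $L^8_t L^4_x$-Strichartz estimate and the lens transform give $\iint \abs{u_s}^4 \, ds \, dz \leq C \norm{u}_2^4$. Hence
\[
\overline{H}(u) \coloneqq -\iint_{\T \times \R} \abs{u_s(z)}^2 \log \abs{u_s(z)}^2 \, ds \, dz \in (-\infty, \infty]
\]
is well defined.
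\begin{proposition} \label{prop:line}
Every unit vector $u \in L^2(\R)$ satisfies $\overline{H}(u) \geq H_0$. If equality holds, then $u$ is a multiple of $e^{-z^2/4 + \beta z}$ for some $\beta \in \C$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:line}]
We may assume $\overline{H}(u) < \infty$. The function $\Phi(r) = r^4 + \int_0^r t \log(e + 1/t) \, dt$ is convex and increasing, it satisfies $\abs{r^2 \log r^2} \leq C \Phi(r)$, and $\Phi(\abs{u_s(z)})$ is integrable. Let $K_R$ be the Fej\'er kernel and $u^R = \int K_R(s) u_s \, ds$, which is a finite sum of Hermite functions. By Jensen's inequality, $\Phi(\abs{u^R_s})$ is at most the convolution in $s$ of $K_R$ with $\Phi(\abs{u_s})$, and this convolution converges in $L^1$. Generalized dominated convergence therefore gives $\overline{H}(u^R / \norm{u^R}_2) \to \overline{H}(u)$. Since $\widehat{u^R_s} = u^R_{s + \pi/2}$, Proposition \ref{prop:doubling} yields in the limit
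\[
\overline{H}(u) - H_0 \geq \frac14 \int_\T I(u_s)^2 \, ds .
\]

Suppose that $\overline{H}(u) = H_0$, so that $I(u_s) = 0$ for all $s$. The function $W_{u_s}$ is the rotation of $W_u$ through the angle $s$. We take $s = 0, \pi/4$ and use the Kac--Bernstein theorem \cite[Section XV.8]{Fel1971}: if $X, X'$ are independent and $X + X', X - X'$ are independent, then $X, X'$ are normal with equal variances. It follows that $W_u$ is a multiple of $e^{-\alpha (x - x_0)^2 - \alpha (\xi - \xi_0)^2}$ with $\alpha > 0$. Then $V_u$ is a multiple of $e^{-\alpha (x - x_0)^2 - y^2 / (16 \alpha) + i \xi_0 y / 2}$. The product form of $V_u$ forces $\alpha = 1/4$, and the assertion follows.
\end{proof}
The second variant is uniform in the dimension. For $Y = \sum_{l \leq L} Y_l$ with $Y_l \in \Harm_l$, we write $\hat Y \coloneqq \sum (-i)^l Y_l$. All norms and entropies of $Y$ are taken on $\Sph$.
\begin{proposition} \label{prop:sphere}
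For every $L \in \N$ and $\varepsilon > 0$, there exists $c > 0$ such that
\begin{multline} \label{eq:sphere}
\sum_{l \leq L} l \norm{Y_l}_2^2 - \frac12 \bigl( \Ent \abs{Y}^2 + \Ent \abs{\hat Y}^2 \bigr) \\
\geq c \max \{ \norm{Y - Y_0}_2^2 - \varepsilon \norm{Y}_2^2, \, 0 \} - o(1) \norm{Y}_2^2
\end{multline}
as $d \to \infty$, uniformly in $Y$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:sphere}]
We assume $\norm{Y}_2 = 1$ and set
\[
P_l(x) \coloneqq \frac{\abs{x}^l}{\norm{\abs{x}^l}_{L^2(\gamma)}} Y_l \Bigl( \frac{x}{\abs{x}} \Bigr), \qquad P \coloneqq \sum_{l \leq L} P_l .
\]
Since $P_l$ is harmonic and homogeneous, it is the $l$th Hermite component of $P$, and $\norm{P_l}_{L^2(\gamma)} = \norm{Y_l}_2$. The radial factors tend to $1$ in $L^2(\gamma)$ as $d \to \infty$. With $\hat P = \sum (-i)^l P_l$, we have $\int \abs{x}^2 ( \abs{P}^2 + \abs{\hat P}^2 ) \gamma = 2d + 4 \sum l \norm{P_l}^2$, so that
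\[
\mathcal{D}(P \sqrt\gamma) = 2 \sum_l l \norm{P_l}^2 - \Ent_\gamma \abs{P}^2 - \Ent_\gamma \abs{\hat P}^2 .
\]
By \eqref{eq:hyper}, \eqref{eq:hyper sphere}, and \eqref{eq:Ent Lipschitz}, the left-hand side of \eqref{eq:sphere} is $\mathcal{D}(P\sqrt\gamma)/2 + o(1)$. In view of Proposition \ref{prop:doubling}, it suffices to bound $I(P \sqrt\gamma)$ from below, independently of $d$, when $\norm{P - P_0}^2 \geq \varepsilon$.

Suppose that $I(P\sqrt\gamma) \to 0$ along a sequence of such polynomials, in arbitrary dimensions. We may assume that each $\norm{P_l}$ converges. Let $m \geq 1$ be the largest index with a nonzero limit. Since $I$ is Lipschitz, we may discard the higher components and renormalize, so that $P$ has degree $m$. Let $T$ be its leading part, and let $\overline{T}$ have the conjugate coefficients.

The Fourier transform in $y$ acts on leading parts by the substitution $y = -i\xi$. Hence $W_{P \sqrt\gamma}^2 = q(x, \xi) \gamma(x) \gamma(\xi)$, where $q$ is a polynomial of degree $4m$ with leading part
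\[
4^{-m} T(x - i\xi)^2 \, \overline{T}(x + i\xi)^2 .
\]
The marginals $q_1(x)$ and $q_2(\xi)$ of $q$ with respect to $\gamma$ both have the leading part $4^{-m} (T \overline{T})^2$. Therefore $q_1 \otimes q_2 - q$ has degree $8m$ and leading part $16^{-m} (T\overline{T})^2(x) (T\overline{T})^2(\xi)$. Now \eqref{eq:hyper} and \eqref{eq:Bombieri} give
\[
I(P \sqrt\gamma) = \norm{q_1 \otimes q_2 - q}_{L^1(\gamma \otimes \gamma)} \geq 3^{-8m} 16^{-m} \norm{P_m}^8,
\]
which is a contradiction.
\end{proof}

\section{An equivalent form of Theorem \ref{thm:main}} \label{section:equivalent}
From now on, $\norm{f}$ denotes the $L^2(\R^d)$ norm, $f_l$ denotes the component of $f$ in $L^2_l(\R^d)$, and $\phi(x) \coloneqq \pi^{-d/4} e^{-\abs{x}^2/2}$.

\subsection{The lens transform}
Every $f \in L^2(\R^d)$ has an expansion
\[
f(\sqrt{y} \, \omega) = \Bigl( \frac{\Gamma(\kappa)}{(\pi y)^\kappa} \Bigr)^{1/2} \sum_{n, l} \psi_n^{\kappa + l}(y) f_{n,l}(\omega), \qquad f_{n,l} \in \Harm_l,
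\]
with $\norm{f}^2 = \sum \norm{f_{n,l}}_2^2$. The $(n,l)$ term is an eigenfunction of $N \coloneqq \frac12 ( -\Delta + \abs{x}^2 - d )$ with eigenvalue $2n + l$. Let $Q_R$ be the orthogonal projection onto the terms with $n \leq R$. On $\T \times \R \times \Sph$, we define
\[
Uf(s, z, \omega) \coloneqq \sum_{n, l} e^{-i(2n + l)s} \chi_{n,l}(z) f_{n,l}(\omega), \qquad d\mu \coloneqq ds \, d\nu(z) \, dS(\omega) .
\]
Norms of $Uf$ are taken with respect to $\mu$. For $2t = \tan s$, the lens transform (see \cite{GN2022, GNO2026}) gives
\[
\abs{e^{it\Delta} f(x)} = (\cos s)^\kappa \abs{e^{-isN} f(x \cos s)} .
\]
Moreover, $Uf(s + \pi, z, \omega) = Uf(s, z, -\omega)$. Changing variables, we obtain
\begin{equation} \label{eq:lens}
\int \Theta( \abs{Uf} ) \, d\mu = \alpha_d \iint \Theta \bigl( \alpha_d' \abs{x}^\kappa \abs{e^{it\Delta} f(x)} \bigr) \frac{dx \, dt}{\abs{x}^{d+2}}
\end{equation}
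for every Borel function $\Theta \geq 0$, where $\alpha_d, \alpha_d' > 0$ depend only on $d$. Since $\kappa p = d + 2$, the Strichartz norm is a constant multiple of $\norm{Uf}_p$. A direct computation and Stirling's formula give
\begin{equation} \label{eq:J}
J \coloneqq \norm{U\phi}_p^p = \frac{\kappa^{1 - 1/(2\kappa)}}{\Gamma(\kappa)^{1/\kappa} (1 + 1/\kappa)^\kappa} = 1 + \frac{1 - H_0}{\kappa} + O(\kappa^{-2}) .
\end{equation}
We define the deficit
\[
D(f) \coloneqq \kappa \bigl( J \norm{f}^p - \norm{Uf}_p^p \bigr),
\]
which vanishes on $G$. Theorem \ref{thm:main} is then equivalent to the existence of $c > 0$, depending only on $L$, such that for all large $d$
\begin{equation} \label{eq:goal}
D(f) \geq c \dist(f, G)^2, \qquad f \in \LL(\R^d), \quad \norm{f} = 1 .
\end{equation}
By orthogonality in $s$ and $\omega$, every bounded function $\vartheta(z)$ satisfies
\begin{equation} \label{eq:diagonal}
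\int \vartheta \abs{Uf}^2 \, d\mu = \sum_{n,l} \norm{f_{n,l}}_2^2 \int \vartheta \chi_{n,l}^2 \, d\nu .
\end{equation}
In particular, \ref{item:Kato} gives the smoothing identity
\begin{equation} \label{eq:Kato}
\norm{Uf}_2^2 = \sum_l \frac{\kappa}{\kappa + l - 1} \norm{f_l}^2 .
\end{equation}

Let $\Sym$ be the group generated by $e^{it\Delta}$, $e^{-isN}$, and the unimodular constants. It contains the multiplications by $e^{i \beta \abs{x}^2}$, $\beta \in \R$, and the unitary dilations. It preserves $G$ and each $L^2_l$, and it is transitive on the radial Gaussians of norm one. It also preserves the distribution of $\abs{Uf}$, because the left-hand side of \eqref{eq:lens} is invariant under $e^{-isN}$ and the right-hand side under $e^{it\Delta}$.

For $a > 1$, the operators $\psi \mapsto e^{i \beta y} \psi$ and $\psi_n^a \mapsto e^{-i(2n + a)s} \psi_n^a$ generate the holomorphic discrete series representation $\pi_a$ of the universal cover of $\mathrm{SL}_2(\R)$; see \cite{Kos2000}. Up to phases, $\Sym$ acts on $L^2_l \cong L^2(dy/y) \otimes \Harm_l$ by $\pi_{\kappa + l} \otimes 1$. The formal degree of $\pi_a$ is proportional to $a - 1$ \cite{Puk1964}. In other words, for a fixed Haar measure on $\mathrm{PSL}_2(\R)$, we have
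\begin{equation} \label{eq:Schur}
\int \abs{\ip{\psi}{\pi_a(g) \psi'}}^2 \, dg = \frac{\norm{\psi}^2 \norm{\psi'}^2}{a - 1} .
\end{equation}

\subsection{A weighted \texorpdfstring{$L^4$}{L4} estimate and its inverse}
\begin{proposition} \label{prop:quartic}
We have
\begin{equation} \label{eq:quartic}
\norm{Uf}_4 \leq C \sum_l 3^{l/2} \norm{f_l} .
\end{equation}
Moreover, for every $L \in \N$ and $\varepsilon > 0$, there exist $R \in \N$ and $\eta > 0$, independent of $d$, with the following property. If $f \in \LL(\R^d)$ satisfies $\norm{f} \leq 1$ and $\norm{Uf}_4 \geq \varepsilon$, then $\norm{Q_R g f} \geq \eta$ for some $g \in \Sym$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:quartic}]
By the triangle inequality, it suffices to treat $f \in L^2_l$. We put $a = \kappa + l$, $\xi = \sum_n \psi_n^a f_{n,l}$, and $\Xi(y_1, y_2) = \xi(y_1) \otimes \xi(y_2)$. Let $\Xi_s$ be the same function formed from $e^{-isN} f$. Then \eqref{eq:hyper sphere} gives
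\begin{equation} \label{eq:quartic 1}
\norm{Uf}_4^4 \leq 9^l \sqrt\kappa \int_\T \int_0^\infty \norm{\Xi_s(y, y)}_{\Harm_l \otimes \Harm_l}^2 \, \frac{dy}{y^2} \, ds .
\end{equation}

In the variables $\sigma = y_1 + y_2$ and $\tau = (y_1 - y_2)/\sigma$, we have
\[
\frac{dy_1 \, dy_2}{y_1 y_2} = \frac{d\sigma}{\sigma} \, \frac{2 \, d\tau}{1 - \tau^2} .
\]
Let $\theta_j$ be the Gegenbauer function $(1 - \tau^2)^{a/2} C_j^{(a - 1/2)}(\tau)$, normalized for the second factor of this measure. The functions $\Psi_{m,j} \coloneqq \psi_m^{2a + 2j}(\sigma) \theta_j(\tau)$ are orthonormal, and $\Psi_{m,j}$ is $(y_1 y_2)^{a/2} e^{-\sigma/2}$ times a polynomial in $(y_1, y_2)$ of degree $m + j$. Counting dimensions, we find
\begin{equation} \label{eq:span}
\Span \{ \Psi_{m,j} : m + j = k \} = \Span \{ \psi_{n}^a \otimes \psi_{n'}^a : n + n' = k \}, \qquad k \in \N .
\end{equation}
Let $\Pi_j$ be the projection onto the closed span of $\{ \Psi_{m,j} \}_{m}$. By \eqref{eq:span}, both families of generators of $\pi_a \otimes \pi_a$ act on this span as they do in $\pi_{2a + 2j}$. This is the classical Clebsch--Gordan decomposition.

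We expand $\Xi$ in the basis $\Psi_{m,j}$ and set $\tau = 0$, $\sigma = 2y$. Integration in $s$ keeps only the pairs with $m + j = m' + j'$, and \ref{item:Kato} then keeps only those with $j = j'$. Thus the integral in \eqref{eq:quartic 1} equals
\[
\sum_j \frac{2 \theta_j(0)^2}{2a + 2j - 1} \norm{\Pi_j \Xi}^2
= \frac{\Gamma(a - 1/2)}{2 \sqrt\pi \, \Gamma(a)} \sum_i \frac{(1/2)_i (a - 1/2)_i}{i! \, (a)_i} \norm{\Pi_{2i} \Xi}^2 .
\]
This holds for finite expansions, and hence in general by density. For $a = 1$, the coefficients in the last sum are the numbers $\lambda_i$ which appear in \cite{Suz2026}. Since $(1/2)_i / i! \leq (i+1)^{-1/2}$, we obtain
\[
\norm{Uf}_4^4 \leq C 9^l \sum_j (j+1)^{-1/2} \norm{\Pi_j \Xi}^2, \qquad \sum_j \norm{\Pi_j \Xi}^2 = \norm{f}^4 .
\]
This proves \eqref{eq:quartic}. Under the hypotheses of the second assertion, it also gives $j \leq R$ with $\norm{\Pi_j \Xi}^2 \geq \eta'$, where $R$ and $\eta' > 0$ depend only on $L$ and $\varepsilon$.

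By \eqref{eq:span}, $\Psi_{0,j}$ is a unit vector in the span of $\{ \psi_n^a \otimes \psi_{j-n}^a \}_{n \leq j}$. We use \eqref{eq:Schur} for $\pi_{2a + 2j}$ with $\psi' = \Psi_{0,j}$, then the Cauchy--Schwarz inequality, and then \eqref{eq:Schur} for $\pi_a$. With inner products taken in $y$ only, this gives
\begin{align*}
\norm{\Pi_j \Xi}^2 &\leq (2a + 2j - 1) \sum_{n \leq j} \int \norm{\ip{\xi}{\pi_a(g) \psi_n^a}}_{\Harm_l}^2 \norm{\ip{\xi}{\pi_a(g) \psi_{j-n}^a}}_{\Harm_l}^2 \, dg \\
&\leq \frac{(2a + 2j - 1)(j+1)}{a - 1} \sup_{g \in \Sym} \norm{Q_R g f}^2 .
\end{align*}
The fraction is at most $(2R+3)(R+1)$ because $a \geq 2$. This completes the proof.
\end{proof}

\section{Convergence of near-extremizers} \label{section:compactness}
In this section, $L$ is fixed. A \emph{sequence} means a sequence of functions $f \in \LL(\R^d)$ with $\norm{f} \leq 1$ along which $d \to \infty$. We suppress its index, and all limits refer to it unless stated otherwise. We prove the following.
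\begin{theorem} \label{thm:compactness}
Let $f$ be a sequence with $\norm{f} = 1$ and $\limsup D(f) \leq 0$. Then, along a subsequence, there exist $g \in \Sym$ such that $\norm{gf - \phi} \to 0$.
\end{theorem}
We first replace $D$ by a truncated entropy. For $w \in \C$ and $0 < \lambda \leq \lambda_0 \coloneqq e^{-H_0 - 1}$, let
\begin{gather*}
F(w) \coloneqq \kappa ( \abs{w}^p - \abs{w}^2 ), \qquad F_\lambda(w) \coloneqq \abs{w}^2 \log ( \abs{w}^2 + \lambda ), \\
\ell(f) \coloneqq \sum_l l \norm{f_l}^2, \qquad E_\lambda(f) \coloneqq \ell(f) - H_0 \norm{f}^2 - \int F_\lambda(Uf) \, d\mu .
\end{gather*}
The functional $E_\lambda$ is $\Sym$-invariant and increases as $\lambda$ decreases. For a sequence $f$, we define
\[
\Elim(f) \coloneqq \lim_{\lambda \downarrow 0} \liminf E_\lambda(f) .
\]
Passing to a subsequence cannot decrease $\Elim(f)$.

When $\norm{f} = 1$, the formulas \eqref{eq:J} and \eqref{eq:Kato} give
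\[
D(f) = \ell(f) - H_0 - \int F(Uf) \, d\mu + o(1) .
\]
By Taylor's formula,
\[
F(w) \leq \kappa \abs{w}^2 \bigl( ( \abs{w}^2 + \lambda )^{1/\kappa} - 1 \bigr) \leq F_\lambda(w) + C_\lambda \kappa^{-1} ( \abs{w}^2 + \abs{w}^4 ) .
\]
Since $Uf$ is bounded in $L^2 \cap L^4$, it follows that
\begin{equation} \label{eq:E vs D}
\Elim(f) \leq \liminf D(f) \qquad \text{if } \norm{f} = 1 .
\end{equation}
On the other hand, $F_{\lambda_0}(w) \leq \abs{w}^2 \log \lambda_0 + \abs{w}^4 / \lambda_0$, so that every sequence satisfies
\begin{equation} \label{eq:remainder}
\Elim(f) \geq \liminf \bigl( \norm{f}^2 - \lambda_0^{-1} \norm{Uf}_4^4 \bigr) .
\end{equation}

We call a sequence \emph{tight} if $\lim_{R \to \infty} \limsup \norm{f - Q_R f} = 0$, and \emph{escaping} if $\norm{Q_R f} \to 0$ for every $R$. Any sequence has a subsequence along which all $\norm{Q_R f}$ converge. Letting $R \to \infty$ slowly enough along it, we obtain a \emph{splitting} $f = f' + f''$, where $f' = Q_R f$ is tight, $f''$ is escaping, and $\norm{f'}$ converges.
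\begin{proposition} \label{prop:splitting}
Every splitting satisfies $\Elim(f) \geq \Elim(f') + \Elim(f'')$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:splitting}]
By \eqref{eq:diagonal} and Proposition \ref{prop:Laguerre}, we have
\begin{equation} \label{eq:separation}
\lim_{K \to \infty} \limsup \int_{\abs{z} > K} \abs{Uf'}^2 \, d\mu = 0, \qquad \int_{\abs{z} \leq K} \abs{Uf''}^2 \, d\mu \to 0
\end{equation}
for every $K$ in the second limit. Since $\abs{\nabla F_\lambda(w)} \leq C_\lambda ( \abs{w} + \abs{w}^2 )$, every measurable set $\Omega$ satisfies
\begin{equation} \label{eq:Lipschitz}
\int_\Omega \abs{F_\lambda(u + v) - F_\lambda(u)} \, d\mu = O( \norm{v}_{L^2(\Omega)} )
\end{equation}
for fixed $\lambda$ and for $u, v$ bounded in $L^2 \cap L^4$. Using this on $\{ \abs{z} \leq K \}$ and on its complement, and then letting $K \to \infty$, we obtain $E_\lambda(f) = E_\lambda(f') + E_\lambda(f'') + o(1)$.
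\end{proof}
\begin{proposition} \label{prop:tight}
Let $f$ be a tight sequence with $\norm{f}^2 \to m > 0$. Then there is a subsequence along which
\[
\Elim(f) \geq m \log(1/m) .
\]
The inequality is strict unless the distance from $f$ to the radial Gaussians tends to zero along this subsequence.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:tight}]
We pass to a subsequence along which $\norm{f - f_0}$, all the scalars $f_{n,0}$, and all the entries $\varrho_{n n'} \coloneqq \sum_l \ip{f_{n,l}}{f_{n',l}}$ converge.

Let $\rho(s, z) \coloneqq \int \abs{Uf}^2 \, dS$. Since $( \abs{Uf}^2 + \lambda ) / ( \rho + \lambda )$ is a probability density on $\Sph$, Gibbs' inequality gives
\[
\int F_\lambda(Uf) \, dS \leq \rho \log ( \rho + \lambda ) + \Ent \abs{Uf(s, z, \cdot)}^2 .
\]
Hence $E_\lambda(f) \geq A_\lambda + B$, where
\begin{align*}
A_\lambda &\coloneqq -H_0 \norm{f}^2 - \iint \rho \log ( \rho + \lambda ) \, ds \, d\nu, \\
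B &\coloneqq \ell(f) - \iint \Ent \abs{Uf(s, z, \cdot)}^2 \, ds \, d\nu .
\end{align*}
We compare $Uf$ with
\[
U_\infty f(s, z, \omega) \coloneqq \sum_{n,l} e^{-i(2n + l)s} \chi_n(z) f_{n,l}(\omega) .
\]
By orthogonality, tightness, and \ref{item:Hermite}, we have
\begin{equation} \label{eq:model}
\norm{e^{-z / (2\sqrt\kappa)} Uf - U_\infty f}_{L^2(ds \, dz \, dS)} \to 0 .
\end{equation}

We first estimate $B$. Write $Y(s, z) = U_\infty f(s, z, \cdot)$. The homogeneity of $\Ent$, together with \eqref{eq:hyper sphere}, \eqref{eq:Ent Lipschitz}, and \eqref{eq:model}, gives
\[
B = \ell(f) - \iint \Ent \abs{Y(s, z)}^2 \, ds \, dz + o(1) .
\]
Since $\chi_n(-z) = (-1)^n \chi_n(z)$, we have the key identity
\[
Y(s + \pi/2, -z) = \widehat{Y(s, z)} .
\]
Therefore $\Ent \abs{Y}^2$ and $\Ent \abs{\hat Y}^2$ have the same integral. We also have $\iint \norm{Y_l}_2^2 \, ds \, dz = \norm{f_l}^2$. Integrating \eqref{eq:sphere}, we conclude that $\liminf B \geq 0$, and that $\liminf B > 0$ unless $\norm{f - f_0} \to 0$.

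Next we estimate $A_\lambda$. By tightness, the nonnegative matrices $(\varrho_{nn'})$ converge in trace norm to a matrix of trace $m$. Diagonalizing the limit, we find unit vectors $u^i \in L^2(\R)$ and weights $t_i \geq 0$ with $\sum t_i = 1$ such that
\[
\norm{Y(s, z)}_2^2 \longrightarrow \rho_\infty(s, z) \coloneqq m \sum_i t_i \abs{u^i_{2s}(z)}^2 \quad \text{in } L^1(\T \times \R) .
\]
By \eqref{eq:model}, $\sqrt\rho \to \sqrt{\rho_\infty}$ in $L^2$ on each set $\{ \abs{z} \leq K \}$. These functions are bounded in $L^2 \cap L^4$, and the tails are controlled by the first limit in \eqref{eq:separation}. As in \eqref{eq:Lipschitz}, it follows that
\[
A_\lambda \to -m H_0 - \iint \rho_\infty \log ( \rho_\infty + \lambda ) \, ds \, dz .
\]
Monotone convergence and the concavity of $-t \log t$ now give
\[
\lim_{\lambda \downarrow 0} \lim A_\lambda \geq m \log(1/m) + m \sum_i t_i \bigl( \overline{H}(u^i) - H_0 \bigr) .
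\]
The asserted inequality follows from Proposition \ref{prop:line}.

Suppose that equality holds. Then $\norm{f - f_0} \to 0$, so that the limit matrix has rank one, and $(f_{n,0})_n$ converges in $\ell^2$ to the Hermite coefficients of $\sqrt{m} \, u$ for a unit vector $u$ with $\overline{H}(u) = H_0$. By Proposition \ref{prop:line}, the coefficients of $u$ are $e^{-\abs{\beta}^2/2} \beta^n / \sqrt{n!}$, up to a common phase. By the generating function of the Laguerre polynomials, the numbers
\[
(1 - \abs{\zeta}^2)^{\kappa/2} \Bigl( \frac{(\kappa)_n}{n!} \Bigr)^{1/2} \zeta^n, \qquad \zeta = \beta / \sqrt\kappa,
\]
are the coefficients of a radial Gaussian of norm one. They converge to $e^{-\abs{\beta}^2/2} \beta^n / \sqrt{n!}$ termwise, and hence in $\ell^2$. This completes the proof.
\end{proof}
It remains to extract profiles in the usual way (cf.\ \cite{BV2007, Sha2009}).
\begin{proof}[Proof of Theorem \ref{thm:compactness}]
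We claim that, for every $\varepsilon > 0$, every sequence $r$ has a subsequence along which
\begin{equation} \label{eq:claim}
\Elim(r) \geq -\varepsilon^4 / \lambda_0 .
\end{equation}
If $\limsup \norm{Ur}_4 \leq \varepsilon$, this follows from \eqref{eq:remainder}. Otherwise, Proposition \ref{prop:quartic} gives a subsequence, elements $g \in \Sym$, and a splitting $gr = r' + r''$ with $\eta \leq \lim \norm{r'} \leq 1$. By Proposition \ref{prop:tight}, we may assume $\Elim(r') \geq 0$. Then $\Elim(r) \geq \Elim(r'')$ along every further subsequence, and we repeat the argument with $r''$. Each step removes at least $\eta^2$ from the squared norm in the limit, so the process terminates. This proves \eqref{eq:claim}.

Now let $f$ be as in the theorem. By \eqref{eq:E vs D}, we have $\Elim(f) \leq 0$ along every subsequence. Hence \eqref{eq:remainder} gives $\liminf \norm{Uf}_4^4 \geq \lambda_0$. Proposition \ref{prop:quartic} yields a splitting $gf = f' + f''$ with $\norm{f'}^2 \to m \in (0, 1]$, and we pass to the subsequence given by Proposition \ref{prop:tight} for $f'$.

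For each $\varepsilon > 0$, we apply \eqref{eq:claim} to $f''$. Proposition \ref{prop:splitting} then gives $\Elim(f') \leq \varepsilon^4 / \lambda_0$ along a further subsequence, and hence also along the present one. Thus
\[
0 \leq m \log(1/m) \leq \Elim(f') \leq 0 .
\]
It follows that $m = 1$ and that $f'$ approaches the radial Gaussians. Since $\Sym$ is transitive on those of norm one, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{section:proof}
The radius $\varepsilon_d$ in Theorem \ref{thm:local} depends on $d$, so that theorem cannot be combined with Theorem \ref{thm:compactness}. We use the following uniform version instead.
\begin{proposition} \label{prop:local}
Let $f$ be a sequence with $\norm{f} = 1$ and $\norm{f - \phi} \to 0$. Then
\[
D(f) \geq \bigl( \tfrac12 - o(1) \bigr) \dist(f, G)^2 .
\]
\end{proposition}
\begin{proof}[Proof of Theorem \ref{thm:main}]
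Suppose that \eqref{eq:goal} fails. Then, for each $k \geq 1$, there are $d \geq k$ and a unit vector $f \in \LL(\R^d)$ with $D(f) < k^{-1} \dist(f, G)^2$. Both sides are $\Sym$-invariant. By Theorem \ref{thm:compactness}, we may therefore assume $\norm{f - \phi} \to 0$. This contradicts Proposition \ref{prop:local}.
\end{proof}
\begin{proof}[Proof of Proposition \ref{prop:local}]
We may assume $\delta \coloneqq \dist(f, G) > 0$. In each dimension, Gaussians of norm one tend weakly to zero when their parameters $(A, b)$ leave every compact subset of $\{ \Real A < 0 \} \times \C^d$. Hence there is a nearest Gaussian $\varphi$. Let $h \coloneqq f - \varphi$. Then $\norm{h} = \delta \to 0$, and $h$ is orthogonal to
\[
T_\varphi \coloneqq \Span_\C \{ \varphi, x_1 \varphi, \ldots, x_d \varphi, \abs{x}^2 \varphi \} .
\]
In particular, $\norm{\varphi}^2 = 1 - \delta^2$.

\emph{Step 1: normalization.}
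After applying an element of $\Sym$ to $f$ and $\varphi$, we have
\[
\varphi = \norm{\varphi} e^{-\abs{b}^2/2} e^{\sqrt2 \, b \cdot x - b \cdot b / 2} \phi, \qquad b \in \C^d .
\]
This function is still within $o(1)$ of a radial function, and $\ip{\varphi}{\varphi(-\,\cdot)} = \norm{\varphi}^2 e^{-2\abs{b}^2}$. Hence $\abs{b} \to 0$ and $\norm{\varphi - \phi} \to 0$.

We have $\varphi = \norm{\varphi} e^{X} \phi$, where $X = ( b \cdot (x - \nabla) - \bar b \cdot (x + \nabla) ) / \sqrt2$ is skew-adjoint, and $e^X$ maps $T_\phi$ onto $T_\varphi$. The space $T_\phi$ consists of the terms with $(n, l) = (0,0), (0,1), (1,0)$. On it $N \leq 2$, so that $\norm{e^X u - u} \leq \norm{X u} \leq C \abs{b} \norm{u}$ for $u \in T_\phi$. Therefore,
\begin{equation} \label{eq:low modes}
\norm{h_{0,0}}_2 + \norm{h_{0,1}}_2 + \norm{h_{1,0}}_2 = o(\delta) .
\end{equation}

Although $h$ need not belong to $\LL$, we claim that
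\begin{equation} \label{eq:h quartic}
\norm{Uh}_4 \leq C_L \delta .
\end{equation}
Indeed, $h_l = -\varphi_l$ for $l > L$. The spectral distribution of $N$ for $\varphi / \norm{\varphi}$ is Poisson with mean $\abs{b}^2$, and $N \geq l$ on $L^2_l$. Thus $\norm{\varphi_l}^2 \leq \abs{b}^{2l} / l!$. For a lower bound, choose orthonormal $e_1, e_2 \in \R^d$ whose complex span contains $b$. One of the vectors $e = (e_1 \pm i e_2)/\sqrt2$ satisfies $\abs{b \cdot \bar e} \geq \abs{b} / \sqrt2$. Pairing $\varphi$ with the unit vector $(\sqrt2 \, e \cdot x)^l \phi / \sqrt{l!} \in L^2_l$ gives
\[
\norm{\varphi_l} \geq \norm{\varphi} e^{-\abs{b}^2/2} \frac{\abs{b \cdot \bar e}^l}{\sqrt{l!}} .
\]
Taking $l = L + 1$, we obtain $\abs{b}^{L+1} \leq C_L \delta$. Now \eqref{eq:h quartic} follows from \eqref{eq:quartic}.

\emph{Step 2: expansion of the deficit.}
Let $w = U\varphi$ and $v = Uh$. The first variation $\Real \int \abs{w}^{p-2} \bar w v \, d\mu$ vanishes. To see this, we may reduce to $\varphi = \phi$ by the Galilean invariance of the Strichartz norm. Then $w$ is independent of $s$, while $v$ has mean zero in $s$ because $h \perp \phi$. Since $D(\varphi) = 0$, we obtain
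\begin{equation} \label{eq:expansion}
D(f) = \kappa J \bigl( 1 - (1 - \delta^2)^{1 + 1/\kappa} \bigr) - \kappa \norm{v}_2^2 - \int \mathcal{R} \, d\mu,
\end{equation}
where $\mathcal{R} \coloneqq F(w + v) - F(w) - F'(w)[v]$. By \eqref{eq:J}, the first term is $(\kappa + 2 - H_0 + o(1)) \delta^2$. Since $\kappa (l-1) / (\kappa + l - 1)$ increases with $l$, the identity \eqref{eq:Kato} gives
\begin{equation} \label{eq:second term}
\kappa \norm{v}_2^2 \leq \sum_l \bigl( \kappa + 1 - \min \{ l, 2 \} \bigr) \norm{h_l}^2 + o(\delta^2) .
\end{equation}

\emph{Step 3: the remainder.}
The function $F$ is of class $C^2$, and for $u \neq 0$ we have
\[
\tfrac12 F''(u)[v, v] = \kappa \bigl( (1 + \tfrac1\kappa)^2 \abs{u}^{2/\kappa} - 1 \bigr) \abs{v}^2 + (1 + \tfrac1\kappa) \abs{u}^{2/\kappa} \Real \frac{\bar u^2 v^2}{\abs{u}^2} .
\]
As $\kappa \to \infty$, the two coefficients tend to $\log \abs{u}^2 + 2$ and $1$, locally uniformly in $u \neq 0$. Their sum increases with $\abs{u}$ and is at most $C(1 + \abs{u})$.

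The function $U\phi = \chi_{0,0}$ is monotone on each side of $z = 0$, so it converges uniformly to $\chi_0$ by \ref{item:Hermite}. Moreover, $\norm{w - U\phi}_2 + \norm{v}_2 \to 0$. Hence there are sets $\Omega$ with $\mu(\Omega) \to 0$, outside which $\abs{w - \chi_0} + \abs{v} \to 0$ uniformly. By \eqref{eq:quartic} and \eqref{eq:h quartic}, the functions $w = Uf - v$ and $v / \delta$ are bounded in $L^4$. H\"older's inequality gives
\begin{equation} \label{eq:bad set}
\int_\Omega (1 + \abs{w} + \abs{v}) \abs{v}^2 \, d\mu = o(\delta^2) .
\end{equation}

Fix $K \geq 3$ and put $\vartheta(z) \coloneqq \min \{ z^2, K^2 - 2 \}$. Note that $\log \chi_0(z)^2 = \frac12 - H_0 - \frac12 z^2$. We apply Taylor's formula outside $\Omega$, using the limits of the two coefficients when $\abs{z} \leq K$ and the monotonicity of their sum when $\abs{z} > K$. This gives
\[
\mathcal{R} \leq \bigl( \tfrac52 - H_0 - \tfrac12 \vartheta(z) + o(1) \bigr) \abs{v}^2 + \mathbf{1}_{\{ \abs{z} \leq K \}} \Real ( v^2 )
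\]
uniformly outside $\Omega$. On $\Omega$, we have $\mathcal{R} \leq C (1 + \abs{w} + \abs{v}) \abs{v}^2$. By \eqref{eq:bad set}, we may therefore integrate the displayed bound over the whole space at the cost of $o(\delta^2)$. The mean of $v^2$ in $s$ is $(\chi_{0,0} h_{0,0})^2$, whose integral is $o(\delta^2)$ by \eqref{eq:low modes}. Using \eqref{eq:diagonal}, $H_0 < \frac52$, and $\norm{v}_2^2 \leq (1 + o(1)) \delta^2$, we obtain
\[
\int \mathcal{R} \, d\mu \leq \sum_{n,l} \bigl( \tfrac52 - H_0 - \tfrac12 M_{n,l} \bigr) \norm{h_{n,l}}_2^2 + o(\delta^2), \qquad M_{n,l} \coloneqq \int \vartheta \chi_{n,l}^2 \, d\nu .
\]
Combining this with \eqref{eq:expansion} and \eqref{eq:second term} yields
\begin{equation} \label{eq:final}
D(f) \geq \sum_{n,l} \bigl( \min \{ l, 2 \} - \tfrac32 + \tfrac12 M_{n,l} \bigr) \norm{h_{n,l}}_2^2 - o(\delta^2) .
\end{equation}

\emph{Step 4: the choice of $K$.}
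For $l \geq 2$, the coefficient in \eqref{eq:final} is at least $1/2$. Let $l \in \{0, 1\}$. Since $\vartheta \geq 7$ for $\abs{z} \geq 3$, the properties \ref{item:Kato} and \ref{item:decay} give $n_0$, independent of $K$, such that $M_{n,l} \geq 4$ for all $n \geq n_0$ and all large $d$. Since $\int z^2 \chi_n^2 \, dz = 2n + 1$, the property \ref{item:Hermite} allows us to choose $K$ so that $M_{n,l} \geq 2n$ for all $n < n_0$ and all large $d$.

With this choice, the coefficient in \eqref{eq:final} is at least $1/2$ whenever $n + l \geq 2$. The three remaining terms are $o(\delta^2)$ by \eqref{eq:low modes}. Hence $D(f) \geq (\frac12 - o(1)) \delta^2$.
\end{proof}

\end{document}
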